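\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\title{\bf A short proof of Pacienza's theorem\\ on subvarieties of geometric genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract.} Pacienza proved that on a very general hypersurface of degree $2n-2-k$ in $\PP^n$, with $1\le k\le n-5$, every $k$-dimensional subvariety of geometric genus zero is a component of the union of the lines. We give a short, self-contained proof. We lift the subvariety to the variety of pointed lines and bound the determinant of the normal sheaf of the lifting. This replaces both the integrability argument and the study of the locus of osculating lines used in earlier proofs.}
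\end{quote}

\section{Introduction}

By a theorem of Clemens [C1], a very general hypersurface of degree $d\ge 2n-1$ in $\PP^n$, $n\ge3$, carries no rational curve. Ein [E] extended this to higher dimension: if $d\ge 2n-k$, all $k$-dimensional subvarieties have positive geometric genus. Voisin ([V1], [V2]) gained one degree.

\bigskip\noindent
{\bf Theorem (Voisin).} {\it If $1\le k\le n-3$ and $d\ge 2n-1-k$, a very general hypersurface of degree $d$ in $\PP^n$ has no $k$-dimensional subvariety of geometric genus zero.}
\bigskip

In degree $2n-2-k$ such subvarieties do exist, because the lines sweep out a locus of dimension $k$. Pacienza [P] showed that for $k\le n-5$ there are no others. The purpose of this paper is to give a simpler proof of his result.

\bigskip\noindent
{\bf Theorem (Pacienza).} {\it Let $1\le k\le n-5$, and let $X\subset\PP^n$ be a very general hypersurface of degree $d=2n-2-k$. If a $k$-dimensional subvariety $Z\subset X$ has a desingularization $Y$ with $h^0(Y,K_Y)=0$, then $Z$ is an irreducible component of the union of the lines contained in $X$.}
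\bigskip

The case $k=1$ reads as follows.

\bigskip\noindent
{\bf Corollary (Pacienza).} {\it For $n\ge6$, every rational curve on a very general hypersurface of degree $2n-3$ in $\PP^n$ is a line.}
\bigskip

The proof in [P] builds on [V2] and has three stages. First, a line $\ell$ is attached to a general point $x\in Z$. Next, a computation of Lie brackets shows that a distribution defined by these lines is integrable, and its leaves are used to prove that $\ell$ has contact of order at least $d$ with $X$ at $x$. Finally, the locus of such points is desingularized, and its canonical bundle is used to prove that $\ell\subset X$.

Clemens and Ran [CR] and Clemens [C2] streamlined this argument and extended it to a wider range of degrees; see also Abe [A]. The proof in [CR] is the shortest that we know. It has the same three stages, as does the recent extension to complete intersections by Bastianelli and Pacienza [BP]. In work on curves, a lemma of Coskun and Riedl [CoR3] has been used in place of integrability (see [LZ, \S3.1] and [S, \S3]). It requires the whole degree $d$ part of the ideal of $\ell$ to be tangent to the family of subvarieties, which the first stage does not provide in our degree. The Corollary has been extended to lower degrees by Riedl and Yang [RY], using [CR], and by Coskun and Riedl [CoR2].

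We keep a weak form of the first stage, for which a few lines of linear algebra suffice. The lines define a map from $Y$ to the variety of pointed lines, and we apply adjunction a second time, to this map. The new point is Lemma \ref{large}, which obtains a canonical form on $Y$ from a three-step filtration of the normal sheaf. In the one case that it leaves, the determinant of the normal sheaf can be read off directly. No distribution, bracket or foliation occurs, and the osculating locus is never constructed. The ingredients taken from earlier work are credited where they appear, and all of them are proved here.

We work over $\mathbb C$. Varieties are irreducible, and ``very general'' means outside a countable union of proper closed subsets (this is the meaning of ``general'' in [P]).

\section{Preliminaries and outline of the proof}

{\bf Notation.} We fix $n,k,d$ as in Pacienza's theorem, and set:

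\smallskip\noindent
$c:=n-1-k$, so that $c\ge4$ and $d=n-1+c\ge n+3$;\\
$S^m:=H^0(\PP^n,\OO(m))$, and $\Gamma:=GL(n+1)$;\\
$X_F$: the hypersurface defined by $F\in S^d$;\\
$\Lambda_F$: the union of the lines contained in $X_F$;\\
$\cP$: the variety of pairs $(x,\ell)$, where $\ell\subset\PP^n$ is a line and $x\in\ell$;\\
$p:\cP\to\PP^n$: the projection, with relative tangent bundle $T_p$;\\
$M_m,\ I_m\subset S^m\otimes\OO$: the bundles of forms vanishing at $x$, resp.\ on $\ell$;\\
$\cE:=(S^1\otimes\OO)/I_1$ and $\cQ:=I_1^*$, globally generated of ranks $2$ and $n-1$;\\
$H$: the hyperplane class, $\ L:=c_1(\cE)=c_1(\cQ)$, and $R:=L-H$.

\smallskip
We omit pull-backs from the notation. The kernel of the evaluation $\cE\to\OO(H)$ is $\OO(R)$. Its fibre consists of the linear forms on $\ell$ which vanish at $x$. Hence
\begin{equation}\label{twist}
 M_d/I_d=\OO(R)\otimes\Sym^{d-1}\cE,\qquad T_p=\OO(R)\otimes\cQ .
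\end{equation}
Our main estimate rests on the fact that the same twist occurs in both bundles. If $X_F$ is smooth, then $\cP_F:=p^{-1}(X_F)$ is smooth of dimension $2n-2$, and
\begin{equation}\label{can}
 K_{X_F}=(c-2)H,\qquad K_{\cP_F}=K_{X_F}-c_1(T_p)=(d-2)H-nL .
\end{equation}

We use the variational setting of [C1], [E] and [V1], in the following form. A {\it family} over a smooth variety $\Sigma$ consists of:
\begin{itemize}
\item a morphism $\Sigma\to S^d$, $s\mapsto F_s$, such that every $X_{F_s}$ is smooth;
\item a smooth projective morphism $\cY\to\Sigma$ with irreducible fibres $Y_s$ of dimension $k$;
\item a morphism $f:\cY\to\PP^n$ mapping each $Y_s$ birationally onto a subvariety of $X_{F_s}$.
\end{itemize}
The family is {\it transversal} if the map $\Gamma\times\Sigma\to S^d$, $(\gamma,s)\mapsto\gamma F_s$, is \'etale. A {\it lifting} is a morphism $g:\cY\to\cP$ with $p\circ g=f$.

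\begin{lem}\label{family}
If the Theorem is false, there is a transversal family such that $h^0(K_{Y_s})=0$ and $f(Y_s)\not\subset\Lambda_{F_s}$ for all $s\in\Sigma$.
\end{lem}

\begin{proof}
Containing a given line imposes $d+1$ conditions on $F$. So for general $F$ the lines of $X_F$ form a family of dimension at most $2n-2-(d+1)=k-1$, and $\dim\Lambda_F\le k$. A $k$-dimensional subvariety of $\Lambda_F$ is then a component of it.

By the theory of Hilbert schemes, resolution of singularities, generic smoothness and noetherian induction, countably many families account for all $k$-dimensional subvarieties of all smooth $X_F$. The function $h^0(K_{Y_s})$ is semicontinuous and the condition $f(Y_s)\subset\Lambda_{F_s}$ is closed. After stratifying, we may thus assume that both are constant in each family. If the Theorem is false, one of these families has the two properties in the statement and has a base $B$ which dominates $S^d$.

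Let $b$ be a point at which $B\to S^d$ is submersive. The partial derivatives of $F_b$ form a regular sequence of degree $d-1\ge2$, so they have no linear syzygy. In other words, the map $\mathfrak{gl}(n+1)\to S^d$, $\xi\mapsto\xi F_b$, is injective. Choose a smooth locally closed $\Sigma\subset B$ through $b$ whose tangent space maps isomorphically onto a complement of its image. Then $\Gamma\times\Sigma\to S^d$ is \'etale at $(1,b)$. By equivariance it is \'etale everywhere once $\Sigma$ is shrunk.
\end{proof}

Let $N_f$ be the sheaf on $\cY$ obtained as the cokernel of the fibrewise differential of the maps $Y_s\to X_{F_s}$. For a lifting $g$, define $N_g$ in the same way from the maps $Y_s\to\cP_{F_s}$. On each $Y_s$ these restrict to the normal sheaves of the two maps, with
$$
 \rk N_f=c,\qquad \rk N_g=2n-2-k=d,
$$
and there is an exact sequence
\begin{equation}\label{seq}
 T_p\longrightarrow N_g\longrightarrow N_f\longrightarrow0 .
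\end{equation}

\begin{lem}\label{nu}
For a transversal family, there is a natural surjection $\nu_f:M_d\to N_f$. If $g$ is any lifting, then:

(i) $\nu_f$ is the composite of a surjection $\nu_g:M_d\to N_g$ with $N_g\to N_f$;

(ii) if $y\in Y_s$ and $\xi\in\mathfrak{gl}(n+1)$ preserves the flag $g(y)$, then $\xi F_s$ lies in the kernel of $\nu_g$ on the fibre at $y$.
\end{lem}

\begin{proof}
The variety $\mathcal W=\{(x,\ell,F):F(x)=0\}\subset\cP\times S^d$ is the total space of $M_d$ over $\cP$. Consider the map
$$
 \Phi:\Gamma\times\cY\to\mathcal W,\qquad (\gamma,y)\mapsto(\gamma g(y),\gamma F_s)\quad\text{for }y\in Y_s .
$$
It covers the \'etale map $\Gamma\times\Sigma\to S^d$, and $\mathcal W\to S^d$ is smooth along its image. So the cokernel of $d\Phi$ along $\{1\}\times\cY$ is the fibrewise cokernel $N_g$. Let $\nu_g$ be the composite
$$
 M_d=T_{\mathcal W/\cP}\subset T_{\mathcal W}\longrightarrow N_g .
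$$
As $\Gamma$ is transitive on $\cP$, the image of $d\Phi$ maps onto $T_\cP$, and therefore $\nu_g$ is surjective. For $\xi$ as in (ii) we have $d\Phi(\xi,0)=(0,\xi F_s)$, which proves (ii). The same construction with $(\PP^n,f)$ in place of $(\cP,g)$ gives $\nu_f$, and the two are compatible with $p$.
\end{proof}

\subsection{Global generation}

The first two statements below are standard in this subject ([P, \S2.1], [CR, \S2]). The third comes from the classical Wronskian isomorphism for binary forms.

\begin{lem}\label{pos}
The following bundles are globally generated:

(i) $(\wedge^jM_1)\otimes\OO(H)$, for every $j\ge0$;

(ii) $I_d\otimes\OO(L)$;

(iii) $(\wedge^b\Sym^{d-1}\cE)\otimes\OO(-L)$, for every $b\ge2$.
\end{lem}

\begin{proof}
An exact sequence of bundles $0\to A\to S^1\otimes\OO\to B\to0$ gives a surjection $\wedge^{j+\rk B}S^1\otimes\OO\to\wedge^jA\otimes\det B$. Taking $B=\OO(H)$ proves (i). Taking $B=\cE$ and $j=1$ shows that $I_1\otimes\OO(L)$ is globally generated. This proves (ii), since $I_d$ is a quotient of $S^{d-1}\otimes I_1$.

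An element of $\wedge^2\Sym^{d-1}\cE$ is an antisymmetric polynomial of bidegree $(d-1,d-1)$ in two vectors $u,v\in\cE^*$. It vanishes when $u$ and $v$ are proportional, so it is the product of the determinant $u\wedge v$ with a symmetric polynomial. Thus
$$
 \wedge^2\Sym^{d-1}\cE\cong\OO(L)\otimes\Sym^2(\Sym^{d-2}\cE).
$$
This gives (iii) for $b=2$. For larger $b$, take the exterior product with the globally generated bundle $\wedge^{b-2}\Sym^{d-1}\cE$.
\end{proof}

\subsection{Adjunction}

Let $Y$ be a fibre of a family. For divisor classes on $Y$, we write $D\ge D'$ if $h^0(Y,D-D')\ne0$. In particular $H\ge0$, and $L\ge0$ when a lifting is given. For a coherent sheaf $\mathcal F$ on $Y$, let $c_1(\mathcal F)\in\mathrm{Pic}(Y)$ be the class of its determinant. It is additive in exact sequences, and it is $\ge0$ for torsion sheaves. By (\ref{can}),
\begin{align}
 K_Y&=(c-2)H+c_1(N_f),\label{adjf}\\
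 K_Y&=(d-2)H-nL+c_1(N_g).\label{adjg}
\end{align}

\begin{lem}\label{det}
Let $\mathcal F$ be a coherent sheaf of rank $r$ on $Y$, and let $A\to\mathcal F$ be a generically surjective map from a vector bundle. If $(\wedge^rA)\otimes\OO(-D)$ is globally generated, then $c_1(\mathcal F)\ge D$.
\end{lem}

\begin{proof}
Dividing by the torsion can only lower $c_1$, so we may assume that $\mathcal F$ is locally free outside codimension two. We then get a nonzero map $(\wedge^rA)\otimes\OO(-D)\to\det\mathcal F\otimes\OO(-D)$, and some global section has nonzero image.
\end{proof}

\subsection{The plan of the proof}

Each of the two adjunction formulas gives one step. In \S3 we use (\ref{adjf}) to find the lines.

\bigskip\noindent
{\bf Proposition A.} {\it Consider a transversal family with $h^0(K_{Y_s})=0$ for all $s$. After blowing up $\cY$ and shrinking $\Sigma$, it has a lifting $g$ such that $\nu_f:I_d\to N_f$ has rank at most $2$ at the general point of every fibre.}
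\bigskip

In \S4 we use (\ref{adjg}) to show that these lines lie on the hypersurface.

\bigskip\noindent
{\bf Proposition B.} {\it Let $g$ be a lifting of a transversal family, and let $Y_s$ be a fibre with $h^0(K_{Y_s})=0$. Suppose that $\nu_f:I_d\to N_f$ has rank at most $2$ at the general point of $Y_s$. Then $\ell\subset X_{F_s}$ for every $(x,\ell)\in g(Y_s)$.}
\bigskip

Applied to the family of Lemma \ref{family}, the two propositions give $f(Y_s)\subset\Lambda_{F_s}$. This contradiction proves the Theorem.

\section{Multiplication maps and lines}

The idea of finding a line from the kernels of multiplication maps is due to Voisin [V2]. The argument below is a reduced form of those in [P, \S3.1] and [CR, \S3]. It is shorter because we need neither the uniqueness of the line nor the sharper rank bound $1$ obtained there.

\subsection{A lemma on linear maps}

\begin{lem}\label{linalg}
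Let $M$ and $N$ be finite-dimensional vector spaces over a field, with $\dim N\ge4$, and let $\mathcal A\subset\Hom(M,N)$ be an additive subgroup. Suppose that the images of all the elements of $\mathcal A$ span $N$, while the images of any two span a space of dimension at most $3$. Then there are a hyperplane $M'\subset M$ and a subspace $E\subset N$ of dimension at most $2$ such that $m(M')\subset E$ for all $m\in\mathcal A$.
\end{lem}

\begin{proof}
All elements of $\mathcal A$ have rank at most $2$, since an image of dimension $3$ would contain all the other images. If some element has rank $2$, let $E$ be its image. Otherwise let $E=0$. In both cases the induced maps $\bar m:M\to N/E$ have rank at most $1$.

Two nonzero maps $\bar m$ with different images have the same kernel, for otherwise their sum would have rank $2$. Such a pair $\bar m_1,\bar m_2$ exists because $\dim N/E\ge2$. Let $M'$ be their kernel. The image of any nonzero $\bar m$ differs from that of $\bar m_1$ or from that of $\bar m_2$, so its kernel is also $M'$.
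\end{proof}

\subsection{Proof of Proposition A}

Let $M$ and $N$ be the fibres of $M_1$ and $N_f$ at the generic point of $\cY$. They are vector spaces over $\mathbb C(\cY)$, and $\dim N=c\ge4$. For $P\in S^{d-1}$ define
$$
 m_P:M\to N,\qquad \lambda\mapsto\nu_f(P\lambda).
$$
The images of these maps span $N$, because $S^{d-1}\otimes M_1\to M_d$ and $\nu_f$ are surjective.

Suppose that two of the images span a space of dimension at least $4$. Adding at most $c-4$ further images, we find $P_1,\dots,P_{c-2}$ such that the images of the $m_{P_i}$ span $N$. On a general fibre $Y$ they define a generically surjective map $M_1^{\oplus(c-2)}\to N_f$. The bundle
$$
 \wedge^c\big(M_1^{\oplus(c-2)}\big)\otimes\OO((c-2)H)
 =\bigoplus_{j_1+\dots+j_{c-2}=c}\ \bigotimes_{i=1}^{c-2}\big((\wedge^{j_i}M_1)\otimes\OO(H)\big)
$$
is globally generated by Lemma \ref{pos} (i). Lemma \ref{det} gives $c_1(N_f)\ge-(c-2)H$. Then $K_Y\ge0$ by (\ref{adjf}), contrary to the hypothesis.

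Hence Lemma \ref{linalg} applies to the maps $m_P$, and yields $M'$ and $E$. A hyperplane in the space of linear forms vanishing at a point cuts out a line through that point. So $M'$ defines a rational map $g:\cY\dashrightarrow\cP$ with $p\circ g=f$, for which $M'$ is the generic fibre of $I_1$. Since $I_d=S^{d-1}\cdot I_1$, the generic fibre of $\nu_f(I_d)$ lies in $E$.

Resolve $g$ by blowing up $\cY$ along smooth centres. This does not change $\nu_f$ at the generic point. Then shrink $\Sigma$ so that the new family is smooth, its fibres are birational to the old ones, and each of them meets a dense open set on which the rank bound holds. The family is still transversal, and the genera and images of its fibres are unchanged.\hfill$\Box$

\section{The normal sheaf of the lifting}

We place ourselves under the hypotheses of Proposition B, write $Y=Y_s$ and $F=F_s$, and restrict all sheaves and maps to $Y$. Let
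$$
 J:=\nu_g(I_d)\subset N_g .
$$
We distinguish two cases, according to the rank of $J$.

\subsection{Two lower bounds for $K_Y$}

\begin{lem}\label{large}
If $\rk J\ge2$, then $K_Y\ge(d-n-3)L$.
\end{lem}

\begin{proof}
Take two general vectors in the fibre of $I_d$ at a general point of $Y$. Their images under $\nu_g$ are independent, since $\rk J\ge2$. Their images under $\nu_f$ span the fibre of $\nu_f(I_d)$, since this sheaf has rank at most $2$. By Lemma \ref{pos} (ii), the two vectors extend to a map $\OO(-L)^{\oplus2}\to I_d$. Let $N_1$ be its image in $N_g$, and let $N_2\subset N_g$ be the inverse image of $\nu_f(I_d)\subset N_f$. We bound the three graded pieces of the filtration
$$
 0\subset N_1\subset N_2\subset N_g .
$$

The sheaf $N_1$ has rank $2$, so it is isomorphic to $\OO(-L)^{\oplus2}$ and
$$
 c_1(N_1)=-2L .
$$

The sheaves $N_1$ and $N_2$ have generically the same image in $N_f$. By (\ref{seq}), the bundle $T_p=\OO(R)\otimes\cQ$ therefore maps generically onto $N_2/N_1$. Let $a$ be the rank of $N_2/N_1$. As $\cQ$ is globally generated, Lemma \ref{det} gives
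$$
 c_1(N_2/N_1)\ge aR .
$$

The sheaf $N_g/N_2=N_f/\nu_f(I_d)$ has rank $b\ge c-2\ge2$, and it is a quotient of $M_d/I_d=\OO(R)\otimes\Sym^{d-1}\cE$. Lemmas \ref{pos} (iii) and \ref{det} give
$$
 c_1(N_g/N_2)\ge bR+L .
$$

Since $N_g$ has rank $d$, we have $a+b=d-2$, and so $c_1(N_g)\ge(d-2)R-L$. When we substitute this in (\ref{adjg}), the class $H$ cancels:
\[
 K_Y\ge(d-2)H-nL+(d-2)(L-H)-L=(d-n-3)L.\qedhere
\]
\end{proof}

The second case is what remains of the final steps of the earlier proofs. It uses the stabilizer of the flag as in [P, \S3.3] and [CR, Lemma 6.3], and its bound is the one found through the osculating locus in [P, \S4].

\begin{lem}\label{small}
If $\rk J\le1$ and $F_{|\ell}\ne0$ for general $(x,\ell)\in g(Y)$, then
$$
 K_Y\ge(d-2)H+\Big(\binom d2-n-1\Big)L .
$$
\end{lem}

\begin{proof}
Let $\mathcal K$ be the kernel of the surjection $M_d/I_d\to N_g/J$. Both $M_d/I_d$ and $N_g$ have rank $d$, so $\rk\mathcal K=\rk J\le1$.

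Let $y\in Y$ be general, with $g(y)=(x,\ell)$. Choose coordinates in which $x=[1:0:\dots:0]$ and $\ell=\{X_2=\dots=X_n=0\}$. The Euler field and the field $\xi=X_1\,\partial/\partial X_0$ preserve this flag. By Lemma \ref{nu} (ii), the fibre of $\mathcal K$ at $y$ contains $F_{|\ell}$ and $\xi(F_{|\ell})$. As $F_{|\ell}\ne0$, it follows that $\rk\mathcal K=\rk J=1$ and that $F_{|\ell}$ is an eigenvector of $\xi$. But $\xi$ acts nilpotently on binary forms of degree $d$. Hence $\xi(F_{|\ell})=0$, and $F_{|\ell}$ is a multiple of $X_1^d$.

Thus $\mathcal K$ agrees generically with the line subbundle $\OO(dR)\subset M_d/I_d$ of forms on $\ell$ vanishing to order $d$ at $x$, and so it is contained in this subbundle. Using (\ref{twist}), we obtain
$$
 c_1(N_g/J)\ge c_1(M_d/I_d)-dR=c_1(\Sym^{d-1}\cE)=\binom d2L .
$$
Moreover $J$ is a rank one quotient of $I_d$, so $c_1(J)\ge-L$ by Lemmas \ref{pos} (ii) and \ref{det}. The result now follows from (\ref{adjg}).
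\end{proof}

\subsection{Proof of Proposition B}

We have $H\ge0$, $L\ge0$ and $\binom d2\ge d\ge n+3$. So the conclusion of either lemma implies $h^0(Y,K_Y)\ne0$, which is excluded by hypothesis. Lemma \ref{large} therefore forces $\rk J\le1$. Lemma \ref{small} then forces $F_{|\ell}=0$ for general $(x,\ell)\in g(Y)$. This condition is closed, so it holds on all of $g(Y)$. Proposition B is proved, and with it the Theorem.\hfill$\Box$

\begin{rmk}
In our notation, the bracket computation of [P, Lemma 3.3] and [CR, Lemma 6.1] shows that $\nu_f$ and $\nu_g$ have the same kernel on $I_d$ at a general point. Together with the bound $\rk\nu_f(I_d)\le1$ proved there, this gives $\rk J\le1$. Lemma \ref{large} deduces the same inequality directly from the vanishing of the geometric genus. The use of the quotient $\OO(R)$ of $M_1$ to bound a normal sheaf is related to the scroll method of Coskun and Riedl [CoR1] for curves.
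\end{rmk}

\end{document}
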